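\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{Normal bundles of projected Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The normal bundle of a Veronese variety is known to be slope semistable. The normal bundle of a projection of a Veronese variety can be unstable. We prove that, in every dimension and degree at least $2$, a general unramified projection of a Veronese variety has slope stable normal bundle, with no exceptions.
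\end{abstract}

\maketitle

\section{Introduction}

Images of projective spaces are the simplest higher-dimensional analogues of rational curves. The deformations of an unramified map $f \colon \pp^m \to \pp^r$ are governed by its normal bundle $N_f = f^*T_{\pp^r}/T_{\pp^m}$. For $m = 1$ one asks whether this bundle is balanced, and for $m \geq 2$ the corresponding question is whether it is stable. In this paper, we answer this question when $f$ is general. The ground field is $\cc$.

The \defi{slope} of a torsion-free sheaf $E$ is $\mu(E) = \deg E/\rk E$. The sheaf is \defi{stable} if $\mu(F) < \mu(E)$ for every subsheaf with $0 < \rk F < \rk E$, and \defi{semistable} if the weak inequalities hold. We say that $f$ has \defi{degree} $d$ if $f^*\O(1) = \O(d)$. A nondegenerate map of degree $d$ is a linear projection of the $d$th Veronese embedding.

For curves, there is a large literature on the stability of normal bundles (see for example \cite{sacchiero, el, aly, clv22, lv, cs}). The problem for higher-dimensional varieties is raised in the survey \cite{clv26}, and much less is known about it. Kleppe and Mir\'o-Roig treated certain determinantal varieties \cite{km}. For maps from $\pp^m$, there are results at the two ends of the range of $r$. When $r = 2m$, the bundle $N_f$ is stable by a theorem of Bohnhorst and Spindler \cite{bs}. When $f$ is the Veronese embedding itself, Shang proved that $N_f$ is semistable \cite{shang}. The bundle $N_f$ is the cokernel of a Jacobian matrix, and such matrices are very special, so stability theorems for general matrices of forms, such as \cite{coanda, chs}, do not apply to it. We prove the following.

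\begin{thm}\label{thm-main}
Let $m, d \geq 2$ and $2m \leq r \leq \binom{m+d}{m} - 1$. If $f \colon \pp^m \to \pp^r$ is a general map of degree $d$, then $N_f$ is stable.
\end{thm}

If $m = 1$ or $d = 1$, then $N_f$ is a direct sum of line bundles. The remaining hypotheses of Theorem~\ref{thm-main} are also necessary.

\subsection{\boldmath The range of $r$}
The Euler sequences give an exact sequence
\begin{equation}\label{eq:normal}
0 \to \O(1-d)^{m+1} \to \O^{r+1} \to N_f(-d) \to 0.
\end{equation}
Thus $c_m(N_f(-d)) = \binom{2m}{m}(d-1)^m \neq 0$, and unramified maps exist only for $r \geq 2m$. If $r \geq \binom{m+d}{m}$, then $f$ is degenerate. In that case $N_f(-d)$ has positive degree and a trivial summand, so it is unstable.

\subsection{Special maps}
Let $f \colon \pp^2 \to \pp^{12}$ be given by the quartics divisible by $x_0$ together with three general quartics. This map is unramified and nondegenerate. The bundle $N_f^\vee(4)$ has slope $-9/10$. It contains the twisted conormal bundle of the cubic Veronese surface, which has slope $-6/7$. Hence $N_f$ is unstable.

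\subsection*{Strategy}
We specialize $f$ in two different ways, depending on whether the slope of $N_f(-d)$ exceeds $1$. In \S\ref{sec-prelim}, we give a stability criterion for an iterated extension whose ranks and degrees are proportional up to rounding. (Matching slopes in this way, by means of modifications and projections, is a technique from the study of curves \cite{aly, lv, clv24}.) In \S\ref{sec-borel} and \S\ref{sec-hyperplane}, we study the graded pieces that will appear when the slope is at most $1$. In \S\ref{sec-elliptic}, we restrict $N_f$ to an elliptic curve, which handles larger slopes. In \S\ref{sec-proof}, we assemble these results into a proof of Theorem~\ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
Let $S^l_k$ be the space of forms of degree $l$ in $x_0, \dots, x_k$. For a sheaf $F$ on projective space, put $e(F) = -\deg F$. A statement holds \defi{in codimension one} if it holds outside a closed set of codimension at least $2$. For $V \subset S^d_m$, the gradient defines a sheaf
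\[K_V = \ker\left(\nabla \colon V \otimes \O \to \O(d-1)^{m+1}\right).\]
By Euler's relation, multiplication by a nonzero form $g$ identifies $K_V$ with $K_{gV}$. If $V$ defines an unramified map $f$ to $\pp^r$, then $K_V = N_f^\vee(d)$. This bundle has rank $c$ and degree $-D$, where
\[c = r - m \quad \text{and} \quad D = (m+1)(d-1).\]
We must show that, for general $V$, every subsheaf $F \subset K_V$ of rank $0 < s < c$ satisfies $e(F) > sD/c$. The following observation, which is the argument of \cite{bs}, does this when $c = m$.

\begin{lem}\label{lem:corank}
If $V$ defines an unramified map and $F \subset K_V$ has corank $0 < \rho < m$, then $e(F) \geq D$.
\end{lem}
\begin{proof}
By \eqref{eq:normal}, the bundle $\bigwedge^\rho K_V^\vee$ has a resolution of length $\rho < m$ by sums of line bundles of nonpositive degree. Hence $H^0((\bigwedge^\rho K_V^\vee)(-1)) = 0$, and so $\deg (K_V/F) \geq 0$.
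\end{proof}

\subsection{Subsheaves in families}\label{ss:families}
We record subsheaves by their Pl\"ucker coordinates. Let
\[P_{s,e}(V) \subset \pp\left(\textstyle\bigwedge^s V \otimes S^e_m\right)\]
be the set of $\omega$ that satisfy the Pl\"ucker relations and are killed by contraction with each component of $\nabla$. Such an $\omega$ determines a saturated subsheaf $F \subset K_V$ of rank $s$ with $e(F) \leq e$. Equality holds exactly when $\omega$ is nonzero in codimension one, and then $F$ determines $\omega$. Conversely, if $K_V$ has a subsheaf of rank $s$ with $e(F) \leq e$, then $P_{s,e}(V) \neq \emptyset$. The sets $P_{s,e}(V)$ are the fibers of a projective morphism, so being empty is an open condition on $V$.

For $v \in \cc^{m+1}$, write $\partial_v$ for the directional derivative. The next lemma uses a ramification point to prevent subsheaves from deforming.

\begin{lem}\label{lem:ramified}
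Suppose that $P_{s,e}(V)$ is finite. Let $z \in \pp^m$ be a point at which no element of $P_{s,e}(V)$ vanishes, and suppose that there is $v \neq 0$ with $\partial_v f(z) = 0$ for all $f \in V$. Then $P_{s,e}(V') = \emptyset$ for a general subspace $V' \subset S^d_m$ of the same dimension.
\end{lem}
\begin{proof}
Otherwise $P_{s,e}(V') \neq \emptyset$ for every $V'$. Choose $g \in S^d_m$ with $\partial_v g(z) = 1$ and a general $\sigma \in V^\vee$, and deform $V$ by $f \mapsto f + \epsilon \sigma(f) g$. After a base change, we obtain a family $\omega_\epsilon$ with limit $\omega_0 \in P_{s,e}(V)$. Contracting with $\partial_v$ and evaluating at $z$ shows that contraction with $\epsilon\sigma$ kills $\omega_\epsilon(z)$. So contraction with $\sigma$ kills $\omega_0(z)$. This is impossible, because $\sigma$ is general and $\omega_0(z)$ is one of finitely many nonzero vectors up to scale.
\end{proof}

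\subsection{Stability and filtrations}
Fix a rational number $y \geq 1$, and set
\[\delta(F) = y \cdot e(F) - \rk F.\]
This function is additive in exact sequences.

\begin{lem}\label{lem:chain}
Let $0 = K_0 \subset K_1 \subset \cdots \subset K_n$ be sheaves with nonzero torsion-free quotients $E_i = K_i/K_{i-1}$, and suppose that $\delta_i = \delta(K_i)$ lies in $[0,1)$ for all $i$. Assume that:
\begin{enumerate}
\item\label{margin} Every subsheaf $F \subset E_i$ with $0 < \rk F < \rk E_i$ satisfies $\delta(F) > \delta_i$.
\item\label{nonsplit} None of the sequences $0 \to E_i \to K_{i+1}/K_{i-1} \to E_{i+1} \to 0$ splits in codimension one.
\end{enumerate}
Then every subsheaf $F \subset K_n$ satisfies $\delta(F) \geq 0$. If equality holds, then $F$ agrees with some $K_i$ in codimension one.
\end{lem}
\begin{proof}
Let $F_i \subset E_i$ be the graded pieces of $F$. Call $F_i$ \defi{full} if it equals $E_i$ in codimension one, and \defi{partial} if it is neither full nor zero. A full piece has $\delta(F_i) = \delta_i - \delta_{i-1}$. A partial piece has $\delta(F_i) > \delta_i$. Indeed, this is \eqref{margin} if $\rk F_i < \rk E_i$, and otherwise $\delta(F_i) \geq \delta_i - \delta_{i-1} + y$.

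By \eqref{nonsplit}, a zero piece is never followed by a full piece. So each maximal run of full pieces either starts with $F_1$ or follows a partial piece. An initial run $F_1, \dots, F_j$ contributes $\delta_j \geq 0$ to $\delta(F)$. A partial piece $F_i$, together with the possibly empty run $F_{i+1}, \dots, F_j$ after it, contributes more than $\delta_i + (\delta_j - \delta_i) \geq 0$. Both assertions follow.
\end{proof}

\section{Borel-fixed linear systems}\label{sec-borel}

In this section and the next, we work on $\pp^k$ with $k \geq 2$, and we assume
\begin{equation}\label{eq:y}
y \geq \frac{k-1}{2} + \frac{1}{k}.
\end{equation}
Put $\nu = (k+1)y$. Then \eqref{eq:y} implies
\begin{equation}\label{eq:y2}
\nu \geq 2k - 1 \quad \text{and} \quad yt \geq \binom{t}{2} + 1 \ \text{ for } 2 \leq t \leq k.
\end{equation}

\subsection{Degrees of subsheaves}
By a \defi{monomial} we mean a monomial in $x_1, \dots, x_k$. There are $\beta_l = \binom{l+k-1}{k-1}$ monomials of degree $l$. For $l \geq 2$ and $k \leq j \leq \beta_l$, let $\Lambda(l,j)$ consist of the first $j$ of them in lexicographic order, starting from $x_1^l$. Define
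\[V(l,j) = x_0 S^{l-1}_k + \langle \Lambda(l,j) \rangle.\]
Let $A(l,j)$ be the union of $\Lambda(l,j)$ with all monomials of degrees $2, \dots, l-1$.

\begin{defin}
A set $A$ of monomials is \defi{Borel} if it is closed under replacing a factor $x_i$ by $x_{i'}$ with $1 \leq i' < i$. An \defi{inversion} of $A$ is a pair of monomials $(u, u')$ such that $u \in A$, and $u' \notin A$, and $u/u'$ is a positive power of $x_1$. We write $\inv(A)$ for the number of inversions.
\end{defin}

\begin{lem}\label{lem:borel}
We have $e(K_{V(l,j)}) = (k+1)(l-1)$. For every subsheaf $F \subset K_{V(l,j)}$, there is a Borel set $A \subset A(l,j)$ with $|A| = \rk F$ and $\inv(A) \leq e(F)$. If $F$ contains $K_{x_0S_k^{l-1}}$, then $A$ can be taken to contain all monomials of degrees $2, \dots, l-1$.
\end{lem}
\begin{proof}
The space $V(l,j)$ is invariant under the group $B$ of invertible substitutions $x_i \mapsto \sum_{i' \leq i} b_{ii'}x_{i'}$. Containing $K_{x_0S_k^{l-1}}$ is a closed $B$-invariant condition on $P_{s,e}(V(l,j))$. By the Borel fixed point theorem, we may therefore assume that $F$ is saturated and $B$-invariant. Then $F$ is a subbundle of $V(l,j) \otimes \O$ outside a $B$-invariant set of codimension at least $2$, hence outside $\{x_0 = x_1 = 0\}$. So we can compute $e(F)$ on the line $x_2 = \cdots = x_k = 0$.

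Set $x_0 = 1$. The fiber of $K_{V(l,j)}$ at the origin is spanned by $A(l,j)$. The fiber of $F$ is invariant under the stabilizer of the origin, so it is spanned by a Borel subset $A$. The fiber of $F$ at $(t, 0, \dots, 0)$ is obtained by substituting $x_1 - t$ for $x_1$.

For each monomial $u$ prime to $x_1$, let $I_u = \{i : x_1^i u \in A\}$. The vector $\bigwedge_{i \in I_u} (x_1 - t)^i$ never vanishes. Its degree in $t$ is $\sum_{i \in I_u} i - \binom{|I_u|}{2}$, because the coefficient of this power of $t$ is a nonzero multiple of a Vandermonde determinant. Summing over $u$ gives $e(F) = \inv(A)$. Finally, $\inv(A(l,j)) = (k+1)(l-1)$.
\end{proof}

A nonempty Borel subset of $A(l,j)$ contains some $x_1^h$, which has inversions with $1$ and $x_1$. Consequently, for any space of forms $V$,
\begin{equation}\label{eq:two}
e(F) \geq 2 \quad \text{for every nonzero } F \subset K_V.
\end{equation}

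\begin{lem}\label{lem:lex}
If $j \geq \beta_2$ and $1 \leq \kappa < k$, then $\Lambda(l,j)$ contains at most $j \cdot \frac{\kappa+1}{k+1} - 1$ monomials in $x_1, \dots, x_\kappa$.
\end{lem}
\begin{proof}
Put $\theta = \frac{\kappa+1}{k+1}$. The \defi{excess} of a set is the number of its monomials in $x_1, \dots, x_\kappa$ minus $\theta$ times its size. The first $\beta_2$ monomials are the multiples of $x_1^{l-2}$, and they have excess $-(\kappa+1)(k-\kappa)/2$. The later monomials come in runs $wx_i, \dots, wx_k$ with $i \geq 2$. Each complete run has nonpositive excess. A final incomplete run has excess at most $(\kappa - 1)(1 - \theta) \leq (\kappa-1)(k-\kappa)/2$. The total is at most $-(k - \kappa) \leq -1$.
\end{proof}

\subsection{Two estimates}
We first consider the top degree by itself.

\begin{prop}\label{prop:layer}
Suppose that $j = \nu + \delta' - \delta'' \leq \beta_l$ with $\delta', \delta'' \in [0,1)$. The sheaf $E = K_{V(l,j)}/K_{x_0S^{l-1}_k}$ has rank $j$ and $e(E) = k+1$. Every subsheaf $F \subset E$ with $0 < \rk F < j$ satisfies $\delta(F) > \delta''$.
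\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:borel} to the preimage of $F$. We obtain a Borel set $A' \subsetneq \Lambda(l,j)$ of size $\rk F$. Let $x_\kappa$ be the last variable occurring in $A'$. Adding $A'$ to the monomials of degrees $2, \dots, l-1$ creates two inversions from $x_1^l$, and one from each $x_1^{l-1}x_i$ with $2 \leq i \leq \kappa$. Hence
\[\delta(F) \geq y(\kappa+1) - |A'|.\]
If $\kappa = k$, this is at least $\nu - j + 1 > \delta''$. If $\kappa < k$ and $j \leq \beta_2$, then $|A'| \leq \binom{\kappa+1}{2}$, so $\delta(F) \geq 1$ by \eqref{eq:y2}. If $\kappa < k$ and $j > \beta_2$, then Lemma~\ref{lem:lex} gives $\delta(F) \geq 1 + (\delta'' - \delta')\frac{\kappa+1}{k+1} > \delta''$.
\end{proof}

\begin{prop}\label{prop:first}
Let $l \geq 3$. Put $\delta^{(l)} = \delta(K_{V(l,j)})$, and $\delta^{(h)} = \delta(K_{S^h_k})$ for $2 \leq h < l$. Suppose that $0 \leq \delta^{(l)} < 1$, that $\delta^{(h)} > \delta^{(l)}$ for all $h < l$, and that $k = 2$ or $\delta^{(2)} \geq 1$. Then every nonzero subsheaf $F \subset K_{V(l,j)}$ of smaller rank satisfies $\delta(F) > \delta^{(l)}$.
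\end{prop}
\begin{proof}
Put $j_i = \beta_i$ for $i < l$, and $j_l = j$. Then $\delta^{(h)} = \sum_{i=2}^h (\nu - j_i)$, so the hypotheses give $j > \nu > \beta_2$. By Lemma~\ref{lem:borel}, it suffices to show that
\[\delta(A) := y \inv(A) - |A| > \delta^{(l)}\]
for every nonempty Borel set $A \subsetneq A(l,j)$. We induct on $|A|$. Let $A_i$ be the part of $A$ of degree $i$, and let $h$ be the largest degree that occurs.

\smallskip
\emph{Case 1: $h = 2$ or $A_{h-1} \neq \emptyset$.} Each power of $x_1$ in $A$ has inversions with $1$ and $x_1$. Each missing power of degree between $2$ and $h$ has inversions with $x_1^{h-1}$ and $x_1^h$. This gives $2(h-1)$ inversions. Similarly, if $p \geq 2$ and $h_p$ is the largest degree in which $x_p$ occurs in $A$, then the monomials $x_1^ix_p$ give at least $h_p - 1$ inversions.

For $i \leq h$, let $x_{\kappa_i}$ be the last variable occurring in $A_i \cup \cdots \cup A_h$, and put $\theta_i = \frac{\kappa_i+1}{k+1}$. For $i > h$, put $\theta_i = 0$. We have shown that $\inv(A) \geq \sum_{i=2}^h (\kappa_i + 1)$. Summation by parts gives
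\[\delta(A) \geq \sum_{i=2}^h (\nu\theta_i - |A_i|) = \sum_{i=2}^h \delta^{(i)}(\theta_i - \theta_{i+1}) + \sum_{i=2}^h (j_i\theta_i - |A_i|).\]
The first sum on the right is nonnegative. By Lemma~\ref{lem:lex}, each term of the second sum is at least $1$, unless $|A_i| = j_i$, in which case it is zero. So $\delta(A) \geq 1$ unless $|A_i| = j_i$ for all $i \leq h$. In that event $h < l$, and $\delta(A) = \delta^{(h)} > \delta^{(l)}$.

\smallskip
\emph{Case 2: $h \geq 3$ and $A_{h-1} = \emptyset$.} Let $n'$ be the number of multiples of $x_1$ in $A_h$. Deleting $A_h$ removes at least $n' + 2$ inversions and creates none. By induction, it suffices to show that
\[y(n' + 2) \geq |A_h| + 1.\]
If $k = 2$, this holds because $|A_h| \leq n' + 1$.

Suppose $k \geq 3$. Let $n_i$ count the elements of $A_h$ in which $x_1$ has exponent $i$. Counting, with multiplicity, the ways of replacing another factor by $x_1$, we find $(h-i)n_i \leq (h-i+k-2)n_{i+1}$. Equality holds for the set of all monomials of degree $h$. Hence $n_0/|A_h|$ is at most the corresponding ratio $\frac{k-1}{h+k-1}$ for that set, and
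\[|A_h| \leq \frac{h+k-1}{h}\, n' \leq \frac{k+2}{3}\, n'.\]
Finally, $\delta^{(2)} \geq 1$ means that $y \geq \frac{k}{2} + \frac{1}{k+1}$, which is at least $\frac{k+2}{3}$.
\end{proof}

\section{Modifications along a hyperplane}\label{sec-hyperplane}

We now deform the sheaves of Proposition~\ref{prop:layer}, keeping one ramification point.

Let $H = \{\ell = 0\} \subset \pp^k$ be a hyperplane, and let $l \geq 3$. The image of $\ell S_k^{l-1} \otimes \O$ under $\nabla$ is isomorphic to $\O(l-2)^{k+1}$. Define $T$ by
\begin{equation}\label{eq:T}
0 \to \O(l-2)^{k+1} \to \O(l-1)^{k+1} \to T \to 0.
\end{equation}
This sheaf is supported on $H$. For a subspace $U \subset S^l_k/\ell S^{l-1}_k = H^0(\O_H(l))$, put
\[E_U = \ker(U \otimes \O \to T) = K_{\ell S^{l-1}_k + U}/K_{\ell S^{l-1}_k}.\]

\begin{prop}\label{prop:hyperplane}
Let $j = \nu + \delta' - \delta'' < \beta_l$ with $\delta', \delta'' \in [0,1)$. Let $z, v \in H$ be general, and let $U$ be a general $j$-dimensional space of forms on $H$ satisfying $\partial_v f(z) = 0$. Then:
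\begin{enumerate}
\item\label{hyp1} The map $U \otimes \O \to T$ is surjective in codimension one, and every subsheaf $F \subset E_U$ with $0 < \rk F < j$ satisfies $\delta(F) > \delta''$.
\item\label{hyp2} No subsheaf of any $K_V$ is isomorphic to $E_U$ in codimension one.
\end{enumerate}
\end{prop}
\begin{proof}
Choose coordinates with $\ell = x_0$. Specialize $z$ and $v$ to $(0, \dots, 0, 1)$. The condition on $f$ becomes the vanishing of the coefficient of $x_k^l$, so we may specialize $U$ to $\langle \Lambda(l,j) \rangle$. Surjectivity in codimension one is equivalent to $e(E_U) \geq k+1$. Thus \eqref{hyp1} follows from Proposition~\ref{prop:layer} and \S\ref{ss:families}.

For \eqref{hyp2}, let $T'$ and $Q$ be the image and cokernel of $U \otimes \O \to T$. Since $l \geq 3$, any two double points impose independent conditions on $\O_H(l)$. Moreover $j \geq 2\dim H + 1$ by \eqref{eq:y2}. So $U$ is basepoint free on $H$ and unramified away from $z$. For a form $f$ of degree $l$ in $x_1, \dots, x_k$, and a form $g$ of degree $l-1$, we have
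\[\sum_{i \geq 1} x_i \nabla(x_0 \partial_i f) = (l-1)x_0\nabla f + lf\nabla x_0 \quad \text{and} \quad \nabla(x_0 g) = x_0\nabla g + g \nabla x_0.\]
The first identity shows that the multiples of $\nabla x_0$ vanish in $Q$. The second then shows that $x_0 Q = 0$. Hence $Q$ is the cokernel of the gradient $U \otimes \O_H \to \O_H(l-1)^k$. It is supported at $z$, and it has length $1$ if $k = 2$.

It follows that $\sExt^2(Q, \O)$ has length at most $1$. By \eqref{eq:T}, the sheaf $\sExt^1(T, \O)$ has no sections. So $h^0(\sExt^1(T', \O)) \leq 1$, and dualizing $0 \to E_U \to U \otimes \O \to T' \to 0$ gives $h^0(E_U^\vee) \leq j + 1$.

On the other hand, let $F \subset K_V$ have rank $j$, and let $V' \subset V$ be minimal with $F \subset V' \otimes \O$. Then $V'^\vee$ injects into $H^0(F^\vee)$. Two independent forms of the same degree have generically independent gradients, so $j \leq \rk K_{V'} \leq \dim V' - 2$. Thus $h^0(F^\vee) \geq j + 2$.
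\end{proof}

\section{Restriction to elliptic curves}\label{sec-elliptic}

In this section, $C \subset \pp^m$ is a smooth curve of genus $1$ and degree $\gamma \geq 3$, with general moduli.

\subsection{A criterion for stability}
Fix a vector space $V$ of dimension $r+1$. For $f \in \Hom(V, S^d_m)$, write $K_f$ for the kernel of the gradient. If $f$ is unramified along $C$, then varying $f$ gives a Kodaira--Spencer map $\Hom(V, S^d_m) \to \Ext^1(K_f|_C, K_f|_C)$. Let
\[\A(f, C) \subset \End(K_f|_C)\]
be the annihilator of its image under Serre duality. It contains the scalars, because the determinant does not vary. Its dimension is upper semicontinuous.

\begin{lem}\label{lem:criterion}
If $\dim \A(f,C) = 1$ for some $f$, then the general $K_f$ is stable. If $\dim \A(f,C) \leq 3$ for some $f$, then the general $K_f$ is semistable.
\end{lem}
\begin{proof}
Suppose that the general $K_f$ has a subsheaf $F$ of rank $0 < s < c$ with $e = e(F) \leq sD/c$, and take $e$ minimal. By generic smoothness, the family of sets $P_{s,e}$ has a section in an \'etale neighborhood of a general $f$. Replace $C$ by a general translate under $\operatorname{PGL}_{m+1}$. Then $F|_C$ is a subbundle of $K_f|_C$ that deforms with $f$, and its determinant is constant. Neither generalization increases $\dim \A$.

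The Kodaira--Spencer classes therefore come from $H^1(\mathfrak{p})$, where $\mathfrak{p}$ is the bundle of endomorphisms that preserve $F|_C$ and have trace zero on it. So $H^0(\mathfrak{p}^\perp) \subset \A(f,C)$. The bundle $\mathfrak{p}^\perp$ consists of the endomorphisms that have image in $F|_C$ and act on $F|_C$ by a scalar. It contains no nonzero multiple of the identity, and it fits into a sequence
\[0 \to \mathcal{H}om(K_f/F, F)|_C \to \mathfrak{p}^\perp \to \O_C \to 0.\]
Its degree is $\gamma(sD - ce)$. If this is positive, then $h^0(\mathfrak{p}^\perp) \geq 3$, so $\dim \A \geq 4$. If it is zero, then $h^0(\mathfrak{p}^\perp) = h^1(\mathfrak{p}^\perp) \geq h^1(\O_C) = 1$, so $\dim \A \geq 2$.
\end{proof}

\subsection{Good bundles}

\begin{defin}
A vector bundle on $C$ is \defi{good} if it is semistable of negative slope, and no stable bundle occurs more than twice among its Jordan--H\"older factors.
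\end{defin}

Goodness is an open condition. A general bundle with given rank and determinant is a sum of pairwise nonisomorphic stable bundles of equal slope \cite{atiyah, tu}, so it is good if its degree is negative.

Coskun and Smith proved that a general nondegenerate curve of genus $1$ in projective space, of any degree, has semistable normal bundle \cite[\S 3]{cs}. We sharpen this using the action of torsion points, in the manner of \cite{el, cs}. Write $\mathcal{P}^1(L)$ for the bundle of first-order principal parts of $L$.

\begin{lem}\label{lem:start}
Let $L$ be a line bundle on $C$, and let $V_0 \subset H^0(L)$ be a general subspace of dimension at least $4$. Then $E_0 = \ker(V_0 \otimes \O_C \to \mathcal{P}^1(L))$ is good.
\end{lem}
\begin{proof}
Let $\Delta = \deg L$. The bundle $E_0$ is a twisted conormal bundle of degree $-2\Delta$, so it is semistable. Suppose that some factor occurs at least three times. Let $G$ be the sum of all such factors, each taken once, so that $0 < -\deg G < \Delta$. The assignment $V_0 \mapsto \det G$ is a rational map from a Grassmannian to an elliptic curve, so it is constant. Translations by $\Delta$-torsion points preserve $L$, and hence preserve $\det G$. This forces $\Delta$ to divide $\deg G$, a contradiction.
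\end{proof}

\subsection{Adding a normal direction}\label{ss:row}
Let $E \subset V \otimes \O_C$ be a good subbundle of a trivial bundle, let $M$ be a line bundle of degree at least $3$, and let $b \geq 0$. If $b > 0$, we assume that $\mu(E) = -\gamma$ and that $\deg M = \gamma a$ for an integer $a \geq \max(b, 2)$.

Choose a general section $s_0$ of $M$, and write its divisor as $Z = Z_0 + Z_1 + \cdots + Z_b$, with $\deg Z_i = \gamma$ for $i \geq 1$. For $i \geq 1$, let $s_i$ be a general section vanishing on $Z - Z_i$. Put $S = \langle s_0, \dots, s_b \rangle$. Every element of $S$ vanishes on $Z_0$, and
\[R := \ker(S \otimes \O_C \to M) \simeq \bigoplus_{i=1}^b \O_C(-Z_i).\]
Each $Z_i$ is a general divisor, so $\O_C(-Z_i)$ is not a factor of $E$. Let $V' = V \oplus S$, and let $u \colon V' \to H^0(M)$ be a general extension of the inclusion of $S$. Define
\[E' = \ker\left(u \colon E \oplus (S \otimes \O_C) \to M\right) \subset V' \otimes \O_C.\]
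Let $\A \subset \End(E')$ be the annihilator of the first-order deformations obtained by varying $u$ in $\Hom(V', H^0(M))$.

\begin{prop}\label{prop:row}
If $Z_0 = 0$, then $E'$ is good. Otherwise
\[\dim \A \leq \dim \bigcap_{p \in Z} E'|_p,\]
where the intersection is taken in $V'$.
\end{prop}
\begin{proof}
If $Z_0 = 0$, specialize $u|_V$ to zero. Then $E'$ specializes to $E \oplus R$, which is good.

Otherwise $\deg Z_0 \geq 3$. Put $\tilde{E} = E \oplus (S \otimes \O_C)$. Let $\xi \in \Ext^1(M, E')$ be the class of this extension, and let $\iota \colon E' \to V' \otimes \O_C$ be the inclusion. Up to sign, a variation $\dot{u}$ pairs with $\theta \in \End(E')$ to give the trace of $\dot{u}\iota\theta\xi$. By Serre duality, $\theta \in \A$ exactly when $\iota\theta\xi = 0$ in $\Ext^1(M, V' \otimes \O_C)$. Equivalently, $\iota\theta$ extends to a map $\tilde{\theta} \colon \tilde{E} \to V' \otimes \O_C$. This extension is unique, since $\deg M > 0$.

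For $p \in Z$ we have $s_0 \in E'|_p$. So $\theta \mapsto \tilde{\theta}(s_0)$ is a linear map $\A \to \bigcap_{p \in Z} E'|_p$. We show that it is injective.

Suppose $\tilde{\theta}(s_0) = 0$. The composition of $\tilde{\theta}$ with the projection to $(V' \otimes \O_C)/\tilde{E}$ factors through $M$ and kills $s_0$, so it is zero. Thus $\tilde{\theta}$ is an endomorphism of $\tilde{E}$. It induces an endomorphism of $M$ killing $s_0$, so its image lies in $E'$. Since $H^0(E') = 0$, it vanishes on $S \otimes \O_C$. Write $\tilde{\theta}|_E = (\theta_1, \theta_2)$, with $\theta_1 \in \End(E)$ and $\theta_2 \colon E \to S \otimes \O_C$.

The map $\theta_2$ sends $\ker \theta_1$ to $R$. The factors of $\ker\theta_1$ are factors of $E$, so $\theta_2$ vanishes on $\ker \theta_1$. Therefore the restriction of $u$ to the image of $\theta_1$ factors through $S \otimes \O_C$, and so it vanishes along $Z_0$. If $\theta_1 \neq 0$, we obtain a stable subbundle $G \subset E$ of slope $\mu(E)$ such that $u|_G$ vanishes along $Z_0$. For each $G$, this imposes at least two independent conditions on $u$. Since $E$ is good, the stable subbundles of slope $\mu(E)$ form a family of dimension at most $1$. This contradicts the generality of $u$. Hence $\theta_1 = 0$, so $\theta_2 = 0$ and $\theta = 0$.
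\end{proof}

\section{The proof of the main theorem}\label{sec-proof}

By Lemma~\ref{lem:corank}, we may assume $c > m$. We divide the proof into three cases.

\begin{proof}[Proof of Theorem~\ref{thm-main} when $c \geq D$]
Put $y = c/D \geq 1$. Let $k$ be the largest integer in $[2,m]$ satisfying \eqref{eq:y}, and use the notation of \S\ref{sec-borel}. If $k < m$, then $y < \frac{k}{2} + \frac{1}{k+1}$, so $\nu < \beta_2 + 1$ and $\lceil y \rceil \leq k$.

Let $l_0$ be the least $l \geq 2$ with
\[\lfloor (l-1)\nu \rfloor \leq \beta_2 + \cdots + \beta_l.\]
We make one exception: if $k = 2$ and $7/2 \leq \nu < 4$ and $d \geq 3$, we take $l_0 = 3$. In all cases $l_0 \leq d$. Indeed, the inequality holds at $l = 2$ if $k < m$, and at $l = d$ if $k = m$.

\smallskip
\emph{The specialization.} Choose general linear forms $\ell_l \in S^1_k$ and $\ell_{p,t} \in S^1_p$. Let $W_1 \subset \cdots \subset W_n = S^d_m$ be the following spaces, with those of type II in lexicographic order of $(p,t)$:
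\begin{align*}
&\text{type I:} && \ell_{l+1} \cdots \ell_d \cdot S^l_k && (l_0 \leq l \leq d), \\
&\text{type II:} && \{f \in S^d_p : \ell_{p,t+1} \cdots \ell_{p,d-1} \text{ divides } \partial f/\partial x_p\} && (k < p \leq m,\ 1 \leq t \leq d-1).
\end{align*}
Let $J_i$ be the image of $W_i \otimes \O$ under $\nabla$. It is isomorphic to $\O(l-1)^{k+1}$ in type I, and to $\O(d-1)^p \oplus \O(t)$ in type II. Let $c_i$ and $\delta_i$ be the integer and fractional parts of $y \deg J_i$. Thus $c_n = c$ and $\delta_n = 0$.

For $i \geq 2$, let $H_i \subset \pp^m$ be the hyperplane $\ell_l = 0$ or $\ell_{p,t} = 0$, according to the type. Let $v_i$ be a general vector of $H_i$ in type I, and the vector with $\partial_{v_i} = \partial/\partial x_p$ in type II. Then $\partial_{v_i} f$ vanishes along $H_i$ for every $f \in W_{i-1}$, but not for every $f \in W_i$.

We construct subspaces $V_i \subset W_i$ recursively. Let $V_1 = \ell_{l_0+1} \cdots \ell_d \cdot V(l_0, j)$, with $j$ chosen so that $K_{V_1}$ has rank $c_1$. Given $V_{i-1}$, choose a general point $z_i \in H_i$, and put $\lambda_i(f) = \partial_{v_i}f(z_i)$. Let $V_i$ be spanned by $V_{i-1}$ and $c_i - c_{i-1}$ general elements of $W_i \cap \ker \lambda_i$. In type II with $t = 1$, we add one further such element. Define
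\[E_i' = \ker\left(V_i/V_{i-1} \otimes \O \to J_i/J_{i-1}\right).\]
We will check that each of these maps is surjective in codimension one. It then follows by induction that $K_{V_i}/K_{V_{i-1}}$ agrees with $E_i'$ in codimension one, and that $\delta(K_{V_i}) = \delta_i$. We will also check the two hypotheses of Lemma~\ref{lem:chain} for the filtration $K_i = K_{V_i}$.

\smallskip
\emph{The graded pieces.} In type I, all maps involve only $x_0, \dots, x_k$, so we may test subsheaves by restricting to a general $k$-plane. For $i = 1$, hypothesis~\eqref{margin} follows from Proposition~\ref{prop:layer} if $l_0 = 2$, and from Proposition~\ref{prop:first} if $l_0 \geq 3$. The latter applies because $\delta^{(h)} \geq 1$ for $h < l_0$ by minimality of $l_0$. In the exceptional case, it applies because $\delta^{(2)} = \nu - 3 > 2\nu - 7 = \delta^{(3)}$.

For $i \geq 2$ of type I, we apply Proposition~\ref{prop:hyperplane}\eqref{hyp1} with
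\[j = c_i - c_{i-1} = \nu + \delta_{i-1} - \delta_i \leq \lceil \nu \rceil.\]
(Removing the common factor of $W_i$ only replaces $v_i$ by a combination of $v_i$ and $z_i$.) We need $j < \beta_l$. In the exceptional case, $j \leq 4 < \beta_4$. Otherwise, if $l_0 \geq 3$, then
\[(l_0 - 1)\nu < \beta_2 + \cdots + \beta_{l_0} + 1 \leq (l_0 - 1)\beta_{l_0},\]
so $j \leq \beta_{l_0} < \beta_l$. If $l_0 = 2$, then $j \leq \beta_2 + 1 < \beta_l$ unless $(k,l) = (2,3)$. In that case $\nu < 7/2$, so $j = 3 < \beta_3$.

In type II, put $b = c_i - c_{i-1} = y + \delta_{i-1} - \delta_i$, so that $1 \leq b \leq k < p$. If $t = 1$, then $E_i'$ is the kernel of a map $\O^{b+1} \to \O(1)$. If $t > 1$, it is the kernel of a map $\O^b \to \O_{H_i}(t)$. The entries are general forms in $x_0, \dots, x_p$ vanishing at $z_i$, so they are linearly independent. Thus the map is surjective in codimension one, and $E_i'$ has no sections. A subsheaf of degree zero in a trivial bundle is constant in codimension one, so every nonzero $F \subset E_i'$ has $e(F) \geq 1$. If $\rk F < b$, then $\delta(F) \geq y - b + 1 > \delta_i$.

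\smallskip
\emph{The extensions.} For $i = 1$, a splitting would give a subsheaf of $K_{V_2}$ isomorphic to $E_2'$ in codimension one. In type I, this is excluded by Proposition~\ref{prop:hyperplane}\eqref{hyp2}, applied on a general $k$-plane. In type II, it is excluded by \eqref{eq:two}.

For $i \geq 2$, a splitting would give a lift of $E_{i+1}' \to V_{i+1}/V_i \otimes \O$ to a map $E'_{i+1} \to V_{i+1}/V_{i-1} \otimes \O$. The lift is defined in codimension one, hence everywhere. Its composition with
\[\partial_{v_i} \colon V_{i+1}/V_{i-1} \otimes \O \to \O_{H_i}(d-1)\]
vanishes at the general point of $H_i$, hence identically. Now evaluate at $z_i$. The functional $\lambda_i$ descends to $V_{i+1}/V_i$, and it must kill the image of $E_{i+1}'|_{z_i}$.

This image is nonzero, because near $z_i$ the map defining $E'_{i+1}$ is either zero or a surjection onto a line bundle. Adding elements of $W_i$ to the new generators of $V_{i+1}$ does not change $E_{i+1}'$, and it changes $\lambda_i$ on $V_{i+1}/V_i$ arbitrarily. Since the generators are general, there is no splitting.

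\smallskip
\emph{Conclusion.} Let $0 < s < c$ and $e \leq sD/c$. By Lemma~\ref{lem:chain}, the only possible element of $P_{s,e}(V_n)$ is the Pl\"ucker vector $\omega$ of the sheaf $K_{V_i}$ of rank $s$, for some $i < n$. If $n = 1$, then $P_{s,e}(V_n)$ is empty. If $n \geq 2$, then $\omega$ is nonzero in codimension one, and $z_n$ is a general point of $H_n$ chosen after $V_i$. So $\omega(z_n) \neq 0$. Since $\lambda_n$ vanishes on $V_n$, Lemma~\ref{lem:ramified} applies. In both cases, $P_{s,e}(V) = \emptyset$ for general $V$.
\end{proof}

In the remaining cases $m < c < D$, which forces $d \geq 3$.

\begin{proof}[Proof of Theorem~\ref{thm-main} when $m < c < D$ and $(m,d) \neq (2,3)$]
Let $C \subset \pp^m$ be a general plane cubic if $m = 2$ or $d = 3$. Otherwise, let $C$ be a general elliptic quartic in a $3$-plane. Thus $C$ has degree $\gamma \in \{3,4\}$, and it is cut out by forms $g_1, \dots, g_{m-1}$ of degrees $(3,1,\dots,1)$ or $(2,2,1,\dots,1)$. Put
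\[a = d - 1, \qquad L = \O_C(d), \qquad M_i = \O_C(d - \deg g_i).\]
Identifying gradients with principal parts, we have an exact sequence
\[0 \to \bigoplus_i M_i \to \O_C(d-1)^{m+1} \to \mathcal{P}^1(L) \to 0.\]

\smallskip
\emph{The specialization.} Suppose we are given linear maps $\phi \colon V \to H^0(L)$ and $u_i \colon V \to H^0(M_i)$. Assume that $V \otimes \O_C \to \mathcal{P}^1(L)$ is surjective, with kernel $K_\phi$, and that $u = (u_i) \colon K_\phi \to \bigoplus M_i$ is surjective. Lift $\phi$ and the $u_i$ to forms, and put
\[f_\epsilon = \phi + \epsilon^{-1}\sum_i g_iu_i.\]
Then $K_{f_\epsilon}|_C$ is the kernel of $u + \epsilon u' \colon K_\phi \to \bigoplus M_i$, where $u'$ depends only on the lift of $\phi$. So $K_{f_\epsilon}|_C$ specializes to $\ker u$. For general $\epsilon$, the dimension of $\A(f_\epsilon, C)$ is therefore at most that of the annihilator in $\End(\ker u)$ of the variations of $u_{m-1}$.

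We construct the $u_i$ one at a time. Let $V_0 \subset H^0(L)$ be a general subspace of dimension $\min(c, \gamma a) + 2 < \gamma d$, and let $E_0$ be the good bundle of Lemma~\ref{lem:start}. Given a good bundle $E_{i-1} \subset V_{i-1} \otimes \O_C$, apply \S\ref{ss:row} with $M = M_i$ and
\[b = \begin{cases} 0 & \text{if } \deg g_i > 1, \\ \min(a,\ c - \rk E_{i-1}) & \text{if } \deg g_i = 1. \end{cases}\]
This gives $V_i = V_{i-1} \oplus S_i$, a map $u_i \colon V_i \to H^0(M_i)$, and a bundle $E_i$. If $d = 3$ and $i = 1$, then $M_1 = \O_C$. In that case we instead take $S_1 = H^0(\O_C)$ and $u_1|_{V_0} = 0$, so that $E_1 = E_0$. This is not the last step, since then $m \geq 3$.

After the steps with $\deg g_i > 1$, the bundle has degree $-\gamma^2 a$. Each of the remaining $m + 1 - \gamma$ steps lowers the degree by $\gamma a$ and raises the rank by $b$. Hence $\mu(E_{i-1}) = -\gamma$ whenever $b > 0$, as required. Since $c < (m+1)a$, the final rank is $c$, and the last step has $b < a$.

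\smallskip
\emph{The annihilator.} We claim that $\dim \A = 1$ at each application of \S\ref{ss:row} with $b < a$, unless $(m,d) = (2,4)$ and $c \in \{7,8\}$, when $\dim \A \leq 3$. By Proposition~\ref{prop:row}, we must bound the space of vectors
\[w = (w_0, \dots, w_i) \in V_0 \oplus S_1 \oplus \cdots \oplus S_i\]
that lie in $E_i|_p$ for all $p \in Z$. The component $w_0$ vanishes along $2Z$, and
\[L(-2Z) \simeq \O_C(2\deg g_i - d).\]

If $\deg g_i = 1$, this bundle has no sections. If $\deg g_i = 2$, then $d \geq 4$, so its sections form a space of dimension at most $1$, which meets the general proper subspace $V_0$ trivially. In both cases $w_0 = 0$. If $w_0 = \cdots = w_{j-1} = 0$, then the equation $u_j(w)|_Z = 0$ says that $w_j$ vanishes on $Z$. The divisor $Z$ contains $\deg M_i - 1$ general points, and this number is at least $\dim S_j$. So $w_j = 0$ for all $j < i$, and $w_i$ is a multiple of $s_0$.

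If $\deg g_i = 3$, then $m = 2$, and $i = 1$, and $d \geq 4$. We have $h^0(L(-2Z)) = 6, 3, 1$ for $d = 4, 5, 6$, and $h^0(L(-2Z)) = 0$ for larger $d$. The space $V_0$ has codimension $3d - 2 - c \geq 2$. So $V_0 \cap H^0(L(-2Z))$ is zero for $d \geq 6$, has dimension at most $1$ for $d = 5$, and has dimension $\max(0, c-4)$ for $d = 4$. The equation $u_1(w_0)|_Z = 0$ imposes $\deg Z - 1 \geq 2$ further general conditions. Thus $w_0 = 0$ unless $d = 4$ and $c \in \{7,8\}$, in which case $w_0$ lies in a space of dimension at most $2$. Since $S_1 = \langle s_0 \rangle$, the claim follows.

\smallskip
\emph{Conclusion.} At a step with $b = a$, the bundle $E_i$ is good by Proposition~\ref{prop:row}. At a step with $\dim \A = 1$, the variations of $u_i$ give all first-order deformations of $E_i$ with fixed determinant. After a small general perturbation of $u_i$, which keeps it injective on $S_i$, the bundle $E_i$ is therefore good. So the construction can be continued to $i = m-1$.

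Take $V = V_{m-1}$, which has dimension $c + m + 1$. Let $\phi$ be the projection to $V_0$, and extend each $u_i$ by zero. Then $\ker u = E_{m-1}$. By the claim and Lemma~\ref{lem:criterion}, the general $K_f$ is stable, except possibly when $(m,d) = (2,4)$ and $c \in \{7,8\}$. In those two cases it is semistable, and hence stable because $c$ is prime to $D = 9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} when $(m,d) = (2,3)$ and $c \in \{3,4,5\}$]
Here $D = 6$. Let $C$ be a general plane cubic. As in the previous case, $K_V|_C$ specializes to the bundle $E_0$ of Lemma~\ref{lem:start}, with $\deg L = 9$. So the general $K_V$ is semistable. This settles $c = 5$.

Suppose that $c = 3$ and the general $K_V$ is not stable. By Lemma~\ref{lem:corank}, it contains $\O(-2)$. By semicontinuity, $\O_C(-2)$ is then a Jordan--H\"older factor of $E_0$ for general $V_0$. So are its translates by $9$-torsion points. There are nine distinct translates, which is impossible in rank $3$.

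Finally, suppose $c = 4$. For $i = 1, 2$, let $H_i = \{\ell_i = 0\}$ be distinct lines, meeting at $z$. Let $V_i$ be spanned by $\ell_i S^1_2$ and two general conics $q_1, q_2$. Then $V_i$ is unramified at $z$. A combination $c_1\nabla q_1 + c_2\nabla q_2$ lies in the image of $\ell_iS^1_2 \otimes \O$ exactly when $(c_1, c_2) = \ell_i (c_1', c_2')$ with $c_1'q_1 + c_2'q_2$ vanishing on $H_i$. Therefore
\[K_{V_i}(1) \simeq \ker\left(\O^2 \to \O_{H_i}(2)\right).\]
So $K_{V_i}$ has rank $2$ and degree $-3$, and it is stable by \eqref{eq:two}. The restriction of $K_{V_i}(1)$ to $H_i$ has a quotient $\O(-2)$, while its restriction to any other line is $\O \oplus \O(-1)$. Hence $K_{V_1} \not\simeq K_{V_2}$.

The space $V = \ell_2V_1 + \ell_1V_2$ has dimension $7$ and is unramified in codimension one. Comparing ranks and degrees gives $K_V = K_{V_1} \oplus K_{V_2}$. Thus, for $0 < s < 4$ and $e \leq 3s/2$, the only possible elements of $P_{s,e}(V)$ are the Pl\"ucker vectors of the two summands. Neither vanishes at $z$. Every $f \in V$ vanishes at $z$, so $\partial_z f(z) = 0$ by Euler's relation. Lemma~\ref{lem:ramified} completes the proof.
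\end{proof}

\end{document}
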